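# Inducing Near-Optimal Exploration Using Private Tolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner guides $K$ users through an unknown Markov decision process with $S$ states, $A$ actions and horizon $H$, and must keep each trajectory private from the other users. In the best known regret bound, joint differential privacy costs $\tilde O(H^3S^2A/\varepsilon)$, while the lower bounds are linear in $S$. We show that linear is the right answer, by achieving regret $\tilde O(\sqrt{H^3SAK}+H^3SA/\varepsilon)$. Our learner is a mediator of the kind used in routing games. It computes edge tolls from noisy aggregates, and users follow the cheapest edges. With the noise removed, it also has regret $\tilde O(\sqrt{BSAT})$ in average-reward processes whose bias span is at most a known $B$. This holds for every $T$, with no burn-in term, and uses $\tilde O(SA)$ memory.

## 1 Introduction

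Tabular reinforcement learning describes a service (say, a clinic) that leads each of its users through a sequence of decisions. The state-action pairs form the edges of a network, and each user travels a route in it. The reward and endpoint of an edge are random, with a law that the service must learn.

This setting poses three difficulties:

1. Some users must be sent along uncertain edges, at a cost measured by regret.
2. A route is sensitive, and the advice given to later users may reveal it.
3. The transition table has $S^2A$ entries, although there are only $SA$ decisions to evaluate.

Vietri, Balle, Krishnamurthy and Wu [VBKW20] formalized the second difficulty using joint differential privacy. They bounded its cost by $\tilde O(H^3S^2A/\varepsilon)$ and gave a lower bound linear in $S$. Qiao and Wang [QW23] made the leading term optimal, reaching $\tilde O(\sqrt{H^3SAK}+H^3S^2A/\varepsilon)$. Both algorithms perturb the whole table. To our knowledge, it has remained open whether the quadratic dependence is necessary.

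The third difficulty appears even without privacy. For average-reward processes of diameter $D$, Jaksch, Ortner and Auer [JOA10] proved a lower bound of $\Omega(\sqrt{DSAT})$ for $T\ge DSA$. The upper bounds we know of match it only once $T$ is at least of order $DS^2A$.

We remove the extra factor of $S$ from both problems with one algorithm.

### 1.1 Our Techniques and Main Results

For privacy, we follow the billboard approach used in the routing mediator of Rogers, Roth, Ullman and Wu [RRUW15]. That mediator never publishes the demands. It posts one toll per edge, computed from noisy aggregates on which no player has much influence. Each route depends only on public information and the player's own data. A potential function then controls the effect of the inexact tolls.

Their tolls are set once, whereas ours must track a value function that changes as we learn. We proceed in three steps:

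1. We let values only decrease, and write the current value function as a sum of logarithmically many dyadic increments.
2. We estimate each increment on each edge from the players who arrive after it is determined. Their reports are truncated at a *scale*, which limits each player's influence.
3. We use an entropy potential to show that small scales suffice. On each edge, their sum over the whole run is comparable to the range of the values.

The third step is the main new ingredient.

**Theorem 1.1 (Informal).** *There is an $\varepsilon$-jointly private mediator with regret $\tilde O(\sqrt{H^3SAK}+H^3SA/\varepsilon)$, and a privacy cost linear in $S$ is unavoidable. Without noise, the same mediator yields average-reward regret $\tilde O(\sqrt{BSAT})$ for all $T$.*

The first bound improves the privacy term of [QW23] by a factor of $S$, and loses only logarithms elsewhere. The second matches [JOA10] up to logarithms when $B=D$. Privacy itself plays no part in the second bound, which uses only the accounting of each player's influence.

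Some questions remain. We do not determine the exponent of $H$ in the privacy term. For purely private billboard mediators, it lies between 2 and 3. The average-reward result needs $B$ in advance, and we have not optimized logarithmic factors.

### 1.2 Related Work

Joint differential privacy is due to Kearns, Pai, Roth and Ullman [KPRU14]. Hsu et al. [HHRRW14] combined the billboard argument with monotone prices and the private counters of [DNPR10, CSS11], as we do. Chowdhury and Zhou [CZ22] also study private tabular learning, and Richard [Ric26] treats the local model. Additive privacy costs are known for linear contextual bandits [CLRS25, Zho26], where there are no transitions to learn.

In the episodic setting without privacy, Zhang, Chen, Lee and Du [ZCLD24] removed the burn-in cost with a model-based algorithm. Their argument uses the independence of different layers. Estimating a reference value and a correction separately goes back to [SWWYY18, ZZJ20]. Recursive, truncated corrections appear in [JKSW24], with a generative model. Our dyadic decomposition is a multilevel, online form of that idea. Our confidence bounds are standard empirical-Bernstein bounds (see [HRMS21]).

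For average reward, the rate $\sqrt{BSAT}$ was reached for large $T$ in [ZJ19, BZ24]. The smallest lower-order term we know of is $\tilde O(BS^2A)$ [ZZC26]. The model-free algorithm of [ZX23] has regret $\tilde O(BS^5A^2\sqrt T)$.

## 2 Model

### 2.1 The Exploration Problem

An *edge* $e=(s,\alpha)$ is a state together with an action, and $N$ is the number of edges. Using $e$ produces a reward $r\in[0,1]$ and a next state $s'$, drawn from an unknown law $P_e$ independently of the past. We write $r_e=\mathbb E\,r$ and $P_ef=\mathbb E f(s')$.

In the **episodic problem**, the states are the pairs in $[H]\times[S]$, plus a terminal state of value zero. Edges lead from one layer to the next, so $N=HSA$. In round $k\le K$, a new player starts at a first-layer state drawn independently from a distribution $\mu$. She follows a policy $\pi_k$ for $H$ steps. Let $V^\pi$ be the value function of $\pi$ and $V^*$ the optimal one. The regret is
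$$\mathrm{Reg}=\sum_{k\le K}\mu(V^*-V^{\pi_k}).$$
Here we set $T=KH$ and $B=H$.

In the **continuing problem**, there are $S$ states and $N=SA$ edges. The process runs for $T$ steps without resets, and a round is one step.

**Assumption 2.1.** *In the continuing problem, there are $g^*\in[0,1]$ and a function $W$ with values in $[0,B]$ such that, for all $s$,*
$$g^*+W(s)=\max_{e=(s,\alpha)}(r_e+P_eW).$$
*The integer $B\ge1$ is known.*

This holds with $B=\lceil D\rceil$ in a process of diameter $D$. The regret is $Tg^*$ minus the total reward.

In both problems, a round uses each state at most once. Given a failure probability $\beta\in(0,1)$, put
$$R=B+1,\qquad \eta=1/T,\qquad L=\lceil c_0\ln(2NRT/\beta)\rceil,$$
where $c_0$ is a large absolute constant. The symbols $\lesssim$ and $\tilde O$ hide fixed polynomials in $L$.

### 2.2 Mediators

As in [VBKW20], an episodic player's *type* consists of her start state and her responses to every sequence of actions. A *mediator* suggests actions and observes only the resulting routes. Privacy must hold for arbitrary types.

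**Definition 2.2.** A random output is *$(\varepsilon,\delta)$-private in player $k$* if changing her type changes the probability $p$ of any event to at most $e^\varepsilon p+\delta$. A mediator is *$(\varepsilon,\delta)$-jointly differentially private* (JDP) if, for each $k$, the actions suggested to all other players are $(\varepsilon,\delta)$-private in $k$.

A *billboard mediator* fixes a deterministic policy $\pi_k$ before round $k$, and its whole sequence of policies is private in every player. It is therefore JDP, because the actions of player $j$ are a function of $\pi_j$ and her own type.

**Theorem 2.3.** *Let $0<\varepsilon\le1$. The episodic problem has an $(\varepsilon,0)$-private billboard mediator such that, with probability at least $1-\beta$,*
$$\mathrm{Reg}\lesssim\sqrt{H^3SAK}+H^3SA/\varepsilon .$$
*For $0<\delta\le1/e$, there is an $(\varepsilon,\delta)$-private one with second term $H^{5/2}SA\sqrt{\ln(1/\delta)}/\varepsilon$.*

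**Theorem 2.4.** *Under Assumption 2.1, the continuing problem has an algorithm whose regret is $\lesssim\sqrt{BSAT}$ with probability at least $1-\beta$, for every given $T\ge1$.*

Both algorithms store $\tilde O(N)$ numbers and perform $\tilde O(N)$ operations per round. Appendix B proves the following lower bounds.

**Theorem 2.5.** *Let $S\ge3$, $A\ge2$, $H\ge8$ and $\delta\le\varepsilon\le1$. Every $(\varepsilon,\delta)$-JDP mediator has expected regret $\Omega(\min\{HK,HS/\varepsilon\})$ on some episodic instance. For $(\varepsilon,0)$-private billboard mediators, the bound is $\Omega(\min\{HK,H^2SA/\varepsilon\})$.*

## 3 Exploration Mediator with Tolls

The mediator maintains public functions $V^1\ge V^2\ge\cdots$ with values in $[0,B]$. We first describe how they are decomposed.

For an integer $b\ge1$, let $b'$ be $b$ with its lowest binary 1 erased. The *chain* of $k$ is $C(k)=\{k,k',k'',\dots\}\setminus\{0\}$. Its smallest element is a power of two, and we call the powers of two *roots*. We have $b\in C(k)$ exactly when $b\le k<2b-b'$.

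Equivalently, $C(k)=\{k_i:0\le i<L\}$, where
$$k_i=\max\{2^{\lfloor\log_2k\rfloor},\ 2^i\lfloor k/2^i\rfloor\}.$$
Each $k_i$ is nondecreasing in $k$ and lies in $(k/2,k]$. Also, $C(b)\subseteq C(k)$ whenever $b\in C(k)$.

Define the *increments*
$$X_b(r,s')=\begin{cases}R-r-V^b(s')&\text{if $b$ is a root,}\\ V^{b'}(s')-V^b(s')&\text{otherwise.}\end{cases}$$
They lie in $[0,R]$ and satisfy $\sum_{b\in C(k)}X_b=R-r-V^k(s')$. Let $m_{b,e}$ and $v_{b,e}$ be the mean and variance of $X_b$ under $P_e$.

> **Algorithm 1: ExploreToll$(g,V^1,K)$.** For $k=1,\dots,K$:
>
> 1. For each edge $e$ and each $b\in C(k)$, compute an estimate $\hat m^k_{b,e}$ from rounds $b,\dots,k-1$ (Section 3.1).
> 2. Post the toll $\theta^k(e)=\sum_{b\in C(k)}\hat m^k_{b,e}$. Let $Q^k(e)=R-g-\theta^k(e)$.
> 3. If $\max_\alpha Q^k(s,\alpha)<0$ at some nonterminal $s$, **abort**. Otherwise set $V^{k+1}(s)=\min\{V^k(s),\max_\alpha Q^k(s,\alpha)\}$ at every nonterminal $s$.
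> 4. Play the policy $\pi_k$ that takes a cheapest edge at each state, with a fixed rule for ties.
> 5. For each edge $e$ used and each $b\in C(k)$, record the sample $X_b(r,s')$ for the pair $(b,e)$.

The parameter $g$ is a target reward per step. In the episodic problem we take $g=0$ and $V^1=H-h+1$ on layer $h$, and use a fixed policy after an abort. The tolls only guide the suggestions, and nobody pays them.

The *shortfall* of a toll is $\mathrm{err}^k(e)=\sum_{b\in C(k)}(m_{b,e}-\hat m^k_{b,e})$. By construction,
$$Q^k(e)=r_e-g+P_eV^k+\mathrm{err}^k(e).\tag{1}$$

### 3.1 Private Tolls Mechanism

Let $\Theta=\{2^i\eta:0\le i<L\}$ be the set of scales. Its largest element exceeds $4R^2T^2$. Fix $b$, $e$ and $\tau\in\Theta$, and put $u=\min\{\tau,R\}$. Let $Y_1,\dots,Y_w$ be the samples recorded so far for $(b,e)$, each truncated to $\min\{X_b,\tau\}$.

We keep three counters, for $w$, $\sum_jY_j/u$ and $\sum_j(Y_j/u)^2$. Whenever a dyadic interval of rounds ends, each counter releases its sum over that interval plus independent noise. A running total is the sum of at most $L$ releases.

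Let $\Delta=6HL^3$. There are three choices of noise:

- For pure privacy, Laplace noise of scale $\kappa=\Delta/\varepsilon$.
- For approximate privacy, Gaussian noise of standard deviation $\kappa=2\sqrt{\Delta\ln(1/\delta)}/\varepsilon$.
- For the continuing problem, no noise, so $\kappa=0$.

Put $\nu=\kappa L^2$. For $z\in[0,u]$, consider
$$F(z)=\sum_{j\le w}\Big[(Y_j-z)-\frac{(Y_j-z)^2}{8\tau}\Big].$$
This is linear in the three totals, with coefficients whose absolute values sum to at most $3u$. Let $\tilde F$ be the same expression evaluated at the noisy totals. Scale $\tau$ *accepts* $z\in[0,u]$ if $\tilde F(z)\ge8\tau L+3u\nu$.

The estimate $\hat m^k_{b,e}$ is the largest number accepted at any scale, or zero if there is none. Computing it requires one quadratic inequality per scale. Only indices in the current chain need to be stored, which gives the stated memory and running time.

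**Lemma 3.1.** *The episodic mediator is a billboard mediator with the privacy parameters of Theorem 2.3.*

*Proof.* The policies are functions of the releases, so it suffices to protect those. Fix a sequence of releases and change the type of player $k$. Every other player's contribution is unchanged, since it depends only on her type and earlier releases.

In each of her two versions, player $k$ touches $H$ edges, at most $L$ indices, $L$ scales, three counters and at most $L$ intervals. So at most $\Delta$ true sums change, each by at most 1. The ratio of the joint Laplace densities is therefore at most $e^{\Delta/\kappa}=e^\varepsilon$.

For Gaussian noise, condition on the releases before round $k$, whose law is unaffected. The changes in all later means then form a fixed vector of squared length at most $\Delta$. Apply Lemma A.2 with $\rho=\varepsilon^2/(8\ln(1/\delta))$. The resulting parameter is at most $\varepsilon/8+\varepsilon/\sqrt2<\varepsilon$. ∎

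**Lemma 3.2.** *Except with probability $\mathrm{poly}(NTL)e^{-L}$, the following holds for every estimate. If it is based on $w$ samples, then for every $\tau\in\Theta$ with $\tau\ge2m_{b,e}$,*
$$0\le m_{b,e}-\hat m^k_{b,e}\le\frac{2v_{b,e}}\tau+\frac{44(\tau L+\min\{\tau,R\}\nu)}{w+1}.$$

*Proof.* Each noise variable exceeds $\kappa L$ in absolute value with probability at most $2e^{-L}$. We may thus assume $|\tilde F-F|\le3u\nu$ throughout.

Fix $b,e,\tau$ and drop the subscripts. Condition on the history before round $b$, which determines $X_b$. Let $\bar y=\mathbb EY\le m$, $\xi_j=Y_j-\bar y$ and $\zeta_j=\xi_j/(8\tau)$. Then $|\zeta_j|\le1/8$, and $\mathbb E\xi_j^2\le v$ because truncation is 1-Lipschitz.

From $e^{\zeta-\zeta^2}\le1+\zeta$, and $e^q\le1+q+q^2$ for $|q|\le1$, we get
$$\mathbb Ee^{\zeta_j-\zeta_j^2}\le1,\qquad\mathbb Ee^{-\zeta_j+2\zeta_j^2}\le e^{4\mathbb E\zeta_j^2}.$$
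By Ville's inequality, except with probability $2e^{-L}$, for all $w$,
$$F(\bar y)<8\tau L,\qquad\sum_{j\le w}\Big(\xi_j-\frac{\xi_j^2}{4\tau}\Big)\ge-\frac{wv}{2\tau}-8\tau L.$$
The function $F$ is nonincreasing on $[0,u]$, and an accepted $z$ has $F(z)\ge8\tau L$. So $z\le\bar y\le m$. This holds at every scale, which proves the left inequality.

For the right inequality, let $w\ge1$ and $0\le t\le\bar y$. Since $(\xi+t)^2\le2\xi^2+2t^2$ and $t\le\tau$,
$$F(\bar y-t)\ge\tfrac34wt-\frac{wv}{2\tau}-8\tau L.$$
Take $t=v/\tau+(22\tau L+8u\nu)/w$. If $t\le\bar y$, then $F(\bar y-t)\ge8\tau L+6u\nu$, so $\bar y-t$ is accepted. Otherwise $\bar y-t<0$. In both cases $\hat m\ge\bar y-t$.

The loss from truncation is
$$m-\bar y=\mathbb E(X-\tau)^+\le\frac v{4(\tau-m)}\le\frac v{2\tau}.$$
This proves the bound for $w\ge1$. For $w=0$, use $m-\hat m\le\tau/2$. ∎

From now on we work on the event that Lemma 3.2 and all our uses of Lemma A.1 succeed, in each of at most $T$ runs. There are $\mathrm{poly}(NTL)$ such uses, so this event has probability at least $1-\beta$.

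### 3.2 Total Shortfall of the Tolls

Our potential is $\phi(z)=(z+\eta)\ln(z+\eta)$, which is convex and $L$-Lipschitz on $[0,R]$. For indices $a\le b$, define
$$J_e(a,b)=P_e\phi(V^a-V^b)-\phi\big(P_e(V^a-V^b)\big)\ge0,\qquad\Phi_e(b)=\eta+\sum_{a\in C(b)}J_e(a,b).$$
The next lemma is deterministic. We defer its proof to Section 4.

**Lemma 3.3.** *Let $n\le T$, and let $V^1\ge\dots\ge V^n$ have values in $[0,R]$. For every edge $e$,*
$$\sum_{b\le n,\ b\text{ not a root}}\frac{v_{b,e}}{\Phi_e(b)}=O(RL^4).$$

Consider a run that plays $n$ rounds. Write $\sum_{k,e}$ for the sum over $k\le n$ and the edges $e$ used in round $k$. Let $\mathrm{rt}(k)$ be the root in $C(k)$, and set
$$\mathrm{Err}=\sum_{k,e}\mathrm{err}^k(e),\qquad\Psi=\sum_{k,e}\ \sum_{0\le\ell\le i<L}J_e(k_i,k_\ell),\qquad\Upsilon=\sum_{k,e}v_{\mathrm{rt}(k),e}.$$

**Lemma 3.4.** *For all $x,y\in[1,T]$,*
$$\mathrm{Err}\lesssim\frac\Psi x+\frac\Upsilon{yR}+NR\,(y+x+x\nu).$$

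*Proof.* We apply Lemma 3.2 with one scale $\tau_{b,e}$ for each pair $(b,e)$. The algorithm need not know these scales, since that lemma holds for all of them at once. While $b$ is in the chain, each use of $e$ increases $w$ by one. So the factors $1/(w+1)$ for a pair sum to at most $L$.

For a root $b$, take the least scale that is at least $2yR$. There are at most $L$ roots, so they contribute $\lesssim\Upsilon/(yR)+NR(y+\nu)$.

For any other $b$, take the least scale that is at least $2m_{b,e}+xv_{b,e}/\Phi_e(b)$. Then $v_{b,e}/\tau_{b,e}\le\Phi_e(b)/x$, and these terms total at most $(L+\Psi)/x$.

For indices with the same value of $b-b'$, the intervals $[b',b]$ have disjoint interiors, so their means $m_{b,e}$ sum to at most $R$. Together with Lemma 3.3, this gives
$$\sum_b\tau_{b,e}\le\sum_b\Big(\eta+4m_{b,e}+\frac{2xv_{b,e}}{\Phi_e(b)}\Big)\lesssim xR.$$
The remaining terms therefore total $\lesssim NRx(1+\nu)$. ∎

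### 3.3 Analysis of ExploreToll

In the episodic problem, $\Psi$ is controlled by the same quantity that bounds the regret. We can therefore keep $x$ polylogarithmic, which makes the privacy cost additive.

*Proof of Theorem 2.3.* Privacy is Lemma 3.1. For $e=(s,\alpha)$, define the slack
$$d^k(e)=V^k(s)-r_e-P_eV^k.$$
We have $d^1\ge0$. If $d^k\ge0$, then (1) and $\mathrm{err}^k\ge0$ give
$$V^{k+1}(s)\ge r_e+P_eV^k\ge r_e+P_eV^{k+1}.$$
So all slacks are nonnegative and the run never aborts. Backward induction over the layers gives $V^k\ge V^*$. Hence
$$\mathrm{Reg}\le\Gamma:=\sum_k\mu(V^k-V^{\pi_k}).$$

Let $\mathbb E_k$ denote expectation over route $k$ given the past, and let $\sum_e$ run along that route. For $a\le k$, telescoping gives
$$\mathbb E_k\sum_ed^a(e)=\mu(V^a-V^{\pi_k}).\tag{2}$$
On a chosen edge, $V^{k+1}(s)\le Q^k(e)$, so $d^k(e)\le\mathrm{err}^k(e)+(V^k-V^{k+1})(s)$. The last terms sum to at most $NR$. By Lemma A.1(b), and since $H\le N$,
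$$\Gamma\lesssim\mathrm{Err}+NR.\tag{3}$$

*The potential.* Let $a=k_i\le b=k_\ell$ and $G=V^a-V^b$. Write
$$J_e(a,b)=\big[P_e\phi(G)-\phi(G(s))\big]+\big[\phi(G(s))-\phi(P_eG)\big].\tag{4}$$
In expectation, the first bracket telescopes along the route to $\phi(0)-\mu\phi(G)\le L\mu G$. The second is at most $L(d^a(e)+d^b(e))$, because $G(s)-P_eG=d^a(e)-d^b(e)$. Using (2) and $a\ge\lceil k/2\rceil$,
$$\mathbb E_k\sum_eJ_e(a,b)\le3L\,\mu(V^{\lceil k/2\rceil}-V^{\pi_k}).$$
Moreover,
$$\sum_k\mu(V^{\lceil k/2\rceil}-V^{\pi_k})\le2\sum_k\mu(V^k-V^*)+\mathrm{Reg}\le2\Gamma.$$
A round contributes $\lesssim HR$ to $\Psi$, so Lemma A.1(b) gives $\Psi\lesssim\Gamma+HR$.

*The root variances.* Let $b=\mathrm{rt}(k)$, let $s_h$ be the player's state at step $h$, and put
$$Z_h=H-(\text{her rewards before step }h)-V^b(s_h).$$
This is a submartingale in $[0,H]$, because $d^b\ge0$. If step $h$ uses $e$, the conditional expectation of $Z_{h+1}^2$ is thus at least $Z_h^2+v_{b,e}$. So $\mathbb E_k\sum_ev_{b,e}\le H^2$, and Lemma A.1(b) gives $\Upsilon\lesssim KH^2+HR^2$.

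Combining these bounds with (3) and Lemma 3.4,
$$\Gamma\le c_1\Big[\frac\Gamma x+\frac{KH}y+NH(y+x+x\nu)\Big],$$
where $c_1\ge1$ is a polynomial in $L$ that does not depend on $x$ or $y$. If $2c_1>T$, the trivial bound $\mathrm{Reg}\le T$ suffices. Otherwise take $x=2c_1$ and $y=\max\{1,\sqrt{K/N}\}$, which gives
$$\Gamma\lesssim H\sqrt{NK}+NH(1+\nu).$$
Finally, $N=HSA$. We have $\nu\lesssim H/\varepsilon$ for Laplace noise and $\nu\lesssim\sqrt{H\ln(1/\delta)}/\varepsilon$ for Gaussian noise. ∎

### 3.4 The Continuing Problem

Lemma 3.4 made no use of layers, so it also applies here, with $\nu=0$. If $T<NR$, the trivial regret bound $T$ proves Theorem 2.4. Assume from now on that $T\ge NR$. We search for $g^*$ from above.

> **Algorithm 2.** Start with $\bar g=1$ and $j=0$. Until $T$ steps have been played:
>
> 1. From the current state, run ExploreToll afresh with $g=\bar g-2^{-j}$, $V^1\equiv B$ and $K=4^jNR$.
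> 2. If the run aborts, set $\bar g\leftarrow g$. If it completes, set $j\leftarrow j+1$.

Every run plays at least one step, so there are at most $T$ runs. Reaching level $j\ge1$ requires $4^{j-1}NR\le T$, so $2^j\le T$.

**Lemma 3.5.** *Suppose a run at level $j$ uses the edges $e_1,\dots,e_n$, where $n\le K$. Then:*

1. *The run can abort only if $g>g^*$.*
2. $\sum_k(g-r_{e_k})\lesssim2^{-j}K$.
3. $\sum_k(r_{e_k}-g^*)\lesssim2^{-j}K$.

*Proof.* Suppose $g\le g^*$. Initially $V^1\ge W$. If $V^k\ge W$, then (1) gives $\max_\alpha Q^k(s,\alpha)\ge W(s)\ge0$. So there is no abort and $V^{k+1}\ge W$. This proves item 1.

For any $g\le1$, equation (1) gives $Q^k(e)\ge P_eV^k-1$. By induction,
$$V^k(s)\ge P_eV^k-1\quad\text{for every edge }e=(s,\alpha).\tag{5}$$
By Assumption 2.1, $W$ satisfies the same inequality.

*A telescoping bound.* Let $s_k$ be the state in round $k$, and write $P_k$ and $\mathrm{Var}_k$ for mean and variance under $P_{e_k}$. Let $F_k$ be functions on states, each determined before round $k$ is played. Suppose that $|F_k|\lesssim c$ and $\sum_k\sum_s|F_{k+1}(s)-F_k(s)|\lesssim cN$. Then
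$$\Big|\sum_k\big(F_k(s_k)-P_kF_k\big)\Big|\lesssim cN+\Big(\sum_k\mathrm{Var}_kF_k\Big)^{1/2}.\tag{6}$$
Indeed, the terms $F_k(s_k)-F_k(s_{k+1})$ telescope up to the changes in $F_k$. The terms $F_k(s_{k+1})-P_kF_k$ are martingale differences, covered by Lemma A.1(a).

*Variances and drifts.* Let $f_k=V^{k_i}$ for a fixed $i$, or let $f_k=W$. In either case the sequence is nonincreasing. Put $d_k=f_k(s_k)-P_kf_k$ and $\Sigma=\sum_k\mathrm{Var}_kf_k$.

By (5), $|d_k|\le d_k+2$. Since $NR\le K$, (6) gives $\sum_k|d_k|\lesssim K+\sqrt\Sigma$. Next,
$$\mathrm{Var}_kf_k\le P_kf_k^2-f_k(s_k)^2+2R|d_k|.$$
Apply (6) to $f_k^2$, whose variance is at most $4R^2\mathrm{Var}_kf_k$. We obtain $\Sigma\lesssim RK+R\sqrt\Sigma$. As $R\le K$, it follows that
$$\Sigma\lesssim RK,\qquad\sum_k|d_k|\lesssim K,\qquad\Big|\sum_kd_k\Big|\lesssim NR+\sqrt{RK}\lesssim2^{-j}K.\tag{7}$$
Item 3 follows from $r_{e_k}-g^*\le W(s_k)-P_kW$.

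*The potential.* Use (4) with $G_k=V^{k_i}-V^{k_\ell}$. Because $\phi$ is $L$-Lipschitz, (7) gives $\sum_k\mathrm{Var}_k\phi(G_k)\lesssim RK$. By (6), the first brackets in (4) sum to $\lesssim NR+\sqrt{RK}\lesssim K$. The second brackets sum to $\lesssim K$, by the middle bound in (7). Hence $\Psi\lesssim K$.

We also have $v_{\mathrm{rt}(k),e_k}\le2+2\mathrm{Var}_kV^{\mathrm{rt}(k)}$ and $\mathrm{rt}(k)=k_{L-1}$, so $\Upsilon\lesssim RK$. Lemma 3.4 with $x=y=2^j$ now gives $\mathrm{Err}\lesssim2^{-j}K$.

Finally, $V^{k+1}(s_k)\le Q^k(e_k)$ and (1) imply
$$g-r_{e_k}\le\big(P_kV^k-V^k(s_k)\big)+(V^k-V^{k+1})(s_k)+\mathrm{err}^k(e_k).$$
The first terms sum to $\lesssim2^{-j}K$, by (7) with $i=0$. The second terms sum to at most $NR\le2^{-j}K$. This proves item 2. ∎

*Proof of Theorem 2.4.* By item 1, $\bar g\ge g^*$ at all times. The run at level 0 has $g=0$, so it does not abort.

When a run completes at level $j$, adding items 2 and 3 gives $K(g-g^*)\lesssim2^{-j}K$. Thus $\bar g-g^*\lesssim2^{-j}$. Each abort at level $j+1$ lowers $\bar g$ by $2^{-j-1}$, so every level has $\lesssim1$ runs.

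In a run at level $j$, we have $g^*-g\le2^{-j}$. By item 2,
$$\sum_k(g^*-r_{e_k})\lesssim2^{-j}K=2^jNR.$$
Every level reached has $2^j\le2\sqrt{T/(NR)}$, so the total is $\lesssim\sqrt{NRT}$. By Lemma A.1(a), realized and mean rewards differ in total by $\lesssim\sqrt T$. Substituting $N=SA$ and $R\le2B$ completes the proof. ∎

## 4 Bounding the Scales with the Entropy Potential

It remains to prove Lemma 3.3. An increment that stays close to its mean is paid for by its own Jensen gap. The difficulty is an increment that is occasionally much larger than its mean. We charge it to the gap of a longer interval, in which such rare drops accumulate.

*Proof of Lemma 3.3.* Fix $e$ and omit it from the notation. Expectations are under $P_e$. Since $\phi''(z)=1/(z+\eta)$, Taylor's theorem shows that any $G\ge0$ with mean $m$ satisfies
$$\mathbb E\phi(G)-\phi(m)\ge\mathbb E\frac{(G-m)^2}{2(\max\{G,m\}+\eta)}.\tag{8}$$
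Fix $\ell$, and consider only the non-root indices $b\le n$ with $b-b'=2^\ell$. It suffices to bound their contribution by $O(RL^3)$. Their intervals $[b',b]$ have disjoint interiors, so $\sum_bm_b\le R$.

*Small values.* By (8),
$$\mathbb E\big[(X_b-m_b)^2;\ X_b\le8(m_b+\eta)\big]\le18(m_b+\eta)J(b',b).$$
Since $J(b',b)\le\Phi(b)$, these parts of the variances contribute at most $18(R+1)$.

*Large values.* For $\sigma\in\Theta$, put $p_{b,\sigma}=\mathbb E[X_b;\ X_b>\sigma/2]$. A value $X_b>8(m_b+\eta)$ lies in $(\sigma/2,\sigma]$ for some $\sigma\in\Theta$ with $8\eta<\sigma<2R$ and $m_b\le\sigma/8$. For such a value, $(X_b-m_b)^2\le\sigma X_b$. There are at most $L$ choices of $\sigma$, so it is enough to show that each satisfies
$$\sum_{b:\ m_b\le\sigma/8}\frac{p_{b,\sigma}}{\Phi(b)}\le\frac{90RL^2}\sigma.\tag{9}$$

Set $V^k=V^n$ for $k>n$. A *block* is an interval $[a,a+2^i]$, where $i\ge\ell$ and $a\le n$ is a positive multiple of $2^i$. The blocks form a binary forest, with at most $L$ top blocks of the form $[2^i,2^{i+1}]$. Call a block *light* if $\mathbb E(V^a-V^{a+2^i})\le\sigma/8$.

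At most $8R/\sigma$ blocks of any one length fail to be light. A maximal light block is either a top block or a child of a block that is not light. So the number of maximal light blocks is at most
$$L+16LR/\sigma\le18LR/\sigma.$$
For every $b$ in (9), the interval $[b',b]$ is a light block, so it lies in a unique maximal one.

Fix a maximal light block $[a,a+2^i]$ and an index $b$ assigned to it. We claim that $a\in C(b)$. If $i=\ell$, then $a=b'$. If $i>\ell$, then $b$ is not a multiple of $2^i$, so $a=2^i\lfloor b/2^i\rfloor$. This proves the claim.

Let $G=V^a-V^b$. Its mean is at most $\sigma/8$. Also $G\ge\sum_{c\le b}X_c$, where $c$ ranges over the indices assigned to this block. Whenever $G>\sigma/2$, we have $G-\mathbb EG\ge3G/4$ and $G+\eta\le5G/4$. So (8) gives
$$J(a,b)\ge\tfrac9{40}\,\mathbb E[G;\ G>\sigma/2]\ge\tfrac15\sum_{c\le b}p_{c,\sigma}.$$
The indices assigned to this block therefore contribute at most
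$$5\sum_b\frac{p_{b,\sigma}}{\eta+\sum_{c\le b}p_{c,\sigma}}\le5\ln(1+R/\eta)\le5L.$$
Multiplying by the number of maximal light blocks proves (9). ∎

## Appendix A: Tools for Concentration and Privacy

Ville's inequality states that a nonnegative supermartingale starting at 1 ever reaches $e^L$ with probability at most $e^{-L}$. We also use the following two results.

**Lemma A.1.** *For a given process, each statement holds for all $n\le T$ simultaneously, except with probability $O(L)e^{-L}$.*

*(a) If $M$ is a martingale starting at 0, with increments bounded by $c$ and predictable variation $\Sigma_n$, then $|M_n|=O(\sqrt{L\Sigma_n}+cL)$.*

*(b) If $Z_k\in[0,c]$ is adapted, then each of $\sum_{k\le n}Z_k$ and $\sum_{k\le n}\mathbb E[Z_k\mid\text{past}]$ is at most twice the other plus $O(cL)$.*

Part (a) is Freedman's inequality [Fre75], with a union bound over dyadic values of $\Sigma_n$. Part (b) follows because the conditional variance of $Z_k$ is at most $c$ times its conditional mean. In (3) we apply it to the positive parts of the slacks, which equal the slacks on our event.

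**Lemma A.2** ([BS16]). *Suppose adaptively chosen statistics are released with independent $\mathcal N(0,\kappa^2)$ noise. Suppose that, on two given inputs and after any history, the $j$th statistic differs by at most a fixed $c_j$, where $\sum_jc_j^2\le\Delta$. Then the two output laws satisfy the $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-privacy inequality, with $\rho=\Delta/(2\kappa^2)$.*

## Appendix B: Bounding the Cost of Privacy from Below

The constructions adapt the hidden-action instances of [VBKW20], together with the standard device of letting a player wait before she acts.

*Proof of Theorem 2.5.* Both instances have $S_0=S-2$ equally likely start states and two absorbing states. The *good* state pays 1 per step, and all other states pay 0. Each player's expected regret is nonnegative, so we may restrict attention to an initial segment of players.

*General mediators.* At start state $s$, an independent, uniformly random action $z_s\in\{1,2\}$ leads to the good state. All other actions lead to the bad one.

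Condition on all start states. Suppose player $k$ starts at $s$, and condition also on the hidden actions of the other states. Her first action cannot depend on her own responses. Switching $z_s$ changes the types of the $c$ earlier players who started at $s$. By JDP, it moves the law of her first action by at most $c(e^\varepsilon-1+\delta)\le3\varepsilon c$ in total variation.

She therefore chooses correctly with probability at most $(1+3\varepsilon\,\mathbb Ec)/2$, where $\mathbb Ec=(k-1)/S_0$. For $k-1\le S_0/(6\varepsilon)$, her expected regret is at least $(H-1)/4$. Summing over these players gives the first bound.

*Billboard mediators.* During the first $\lfloor H/2\rfloor$ steps, action 1 keeps a player at her start state. The other actions provide $q=\lfloor H/2\rfloor(A-1)\ge4$ *exits*. For each start state, one independent, uniformly random exit leads to the good state. All other exits, and all later actions from a start state, lead to the bad one. A player who misses the good exit loses at least $H/2$.

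We may assume $K\le S_0q/\varepsilon$. Fix $s$, and condition on the start states and on the good exits of the other states. Let $K_s$ players start at $s$. Write $\mathbb P_i$ for the law of the policy sequence $\pi$ when exit $i$ is good, and $\mathbb P_0$ for its law when $s$ has no good exit. Let $c_i(\pi)$ count the players at $s$ whom $\pi$ sends to exit $i$.

For a fixed $\pi$, changing only those $c_i(\pi)$ types turns the observations of the null instance into those of instance $i$. Group privacy gives
$$\mathbb P_i(\pi)\ge e^{-\varepsilon c_i(\pi)}\,\mathbb P_0(\pi).$$
Since $\sum_ic_i(\pi)\le K_s$, at least half of the exits have $c_i(\pi)\le2K_s/q\le K_s/2$. So the players at $s$ have expected regret at least $\frac H8K_se^{-2\varepsilon K_s/q}$.

Now $K_s$ is binomial with parameters $K$ and $1/S_0$. Size-biasing and Jensen's inequality give
$$\mathbb E\big[K_se^{-2\varepsilon K_s/q}\big]\ge\frac K{S_0}\,e^{-2\varepsilon(1+K/S_0)/q}\ge e^{-3}\frac K{S_0}.$$
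Summing over $s$ gives expected regret $\Omega(HK)$ whenever $K\le S_0q/\varepsilon$. Since $S_0q=\Omega(HSA)$, the second bound follows. ∎
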